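\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nb}{\overline{N}}

\title[Powers of Hamilton cycles in powers of cycles]{Dense subgraphs of powers of cycles contain powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $t\geq2$ and $\eps>0$, and let $k$ be large. We prove that minimum degree $(2-\frac1{t-1}+\eps)k$ forces a spanning subgraph of the $k$th power of a cycle to contain the $(t-1)$st power of a Hamilton cycle. The constant is best possible for every $t$, also for $K_t$-factors. This answers two questions of Lang, M\"uyesser, Schacht, and Schildkraut. On the way, we determine the exact minimum degree threshold for perfect fractional $K_t$-tilings.
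\end{abstract}

\maketitle

\section{Introduction}

A spanning subgraph $H$ of a graph $G$ is an \emph{$\alpha$-subgraph} if every vertex keeps at least an $\alpha$ proportion of its edges. The study of \emph{local resilience}, begun systematically by Sudakov and Vu~\cite{SV}, asks which values of $\alpha$ force $H$ to contain a given structure. When $G=K_n$, the basic answers are classical. Dirac's theorem gives the threshold $1/2$ for Hamilton cycles. The Hajnal--Szemer\'edi theorem~\cite{HS} gives the threshold $1-1/t$ for \emph{$K_t$-factors}, which are partitions of the vertex set into $t$-cliques. Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} unified the two by proving the P\'osa--Seymour conjecture for large graphs: the same threshold $1-1/t$ forces the $(t-1)$st power of a Hamilton cycle.

This paper concerns the host graph $C_n^k$, in which two vertices of the cycle $C_n$ are joined if their distance is at most $k$. It is complete when $n\leq2k+1$, but it is sparse and expands poorly when $n$ is much larger than $k$. Motivated by random geometric graphs, Espuny D\'iaz, Lichev, and Wesolek~\cite{ELW} conjectured that minimum degree $k+1$ makes a spanning subgraph of $C_n^k$ Hamiltonian. Lang, M\"uyesser, Schacht, and Schildkraut~\cite{LMSS} proved the asymptotic form of this conjecture, so Dirac's threshold $1/2$ carries over to $C_n^k$. They asked what becomes of the other two theorems.

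\begin{question}[{\cite[Questions 1.9 and 1.10]{LMSS}}]\label{qn:main}
Let $t\geq3$. Which $\alpha$ have the property that, for all large $k$ and all $n\geq k$, every $\alpha$-subgraph of $C_n^k$ contains
\begin{enumerate}[(a)]
\item a $K_t$-factor, provided that $t$ divides $n$?
\item the $(t-1)$st power of a Hamilton cycle?
\end{enumerate}
\end{question}

They showed that the threshold is no longer $1-1/t$, because $\alpha$ must be at least
\[\alpha_t:=1-\frac1{2(t-1)}.\]
Clique factors were also proposed as a problem by Espuny D\'iaz, Gupta, Mergoni Cecchelli, Parczyk, and Sgueglia~\cite{EGMPS}, who proved a Dirac-type theorem for powers of paths. We are not aware of an earlier matching upper bound for any $t\geq3$. Our main result gives one for every $t$.

\begin{theorem}\label{thm:main}
For every integer $t\geq2$ and every $\eps>0$, there is $k_0$ such that the following holds for all $n\geq k\geq k_0$. Every $(\alpha_t+\eps)$-subgraph of $C_n^k$ contains the $(t-1)$st power of a Hamilton cycle. In particular, it contains a $K_t$-factor if $t$ divides $n$.
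\end{theorem}

The case $t=2$ is the main theorem of~\cite{LMSS}, except that $k_0$ is polynomial in $1/\eps$ there, whereas our $k_0$ comes from the regularity lemma.

Theorem~\ref{thm:main} cannot be obtained by applying the classical results to the cliques of $C_n^k$. Among $k+1$ consecutive vertices, each vertex may have almost $k/(t-1)$ non-neighbors. This is barely enough to guarantee one copy of $K_t$ there, and such an interval can be far from having a $K_t$-factor. The main difficulty is already present in the fractional problem, which we solve exactly. A \emph{perfect fractional $K_t$-tiling} assigns nonnegative weights to the $t$-cliques so that the cliques through each vertex have total weight $1$.

\begin{theorem}\label{thm:frac}
Let $t\geq2$, $k\geq1$, and $n\geq2k+1$. Every spanning subgraph of $C_n^k$ with minimum degree at least $(2-\frac1{t-1})k+1$ has a perfect fractional $K_t$-tiling.
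\end{theorem}

For $t=2$, this is equivalent to the Hall condition proved in~\cite[Proposition 6.1]{LMSS}. The following variant of~\cite[Corollary 8.2]{LMSS} shows that both theorems are sharp.

\begin{prop}\label{prop:lower}
For all $t\geq2$ and $k\geq1$ and all large $n$, some spanning subgraph of $C_n^k$ has minimum degree $\lceil(2-\frac1{t-1})k\rceil$ and an independent set of size greater than $n/t$.
\end{prop}

\begin{proof}
Let $D=\lfloor k/(t-1)\rfloor+1$. Choose $\lfloor n/(D+k)\rfloor$ intervals of $D$ vertices, with at least $k$ vertices between consecutive intervals, and delete the edges inside each interval. The minimum degree becomes $2k-D+1$. The union of the intervals is independent, and $D/(D+k)>1/t$.
\end{proof}

Such a graph is an $\alpha_t$-subgraph with no perfect fractional $K_t$-tiling and no $(t-1)$st power of a Hamilton cycle. Thus the answer to both parts of Question~\ref{qn:main} is precisely $\alpha>\alpha_t$.

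\subsection{Random geometric graphs}

Let $T_1(n,r)$ be the graph on $n$ independent uniform points of $\RR/\ZZ$ in which points at distance at most $r$ are joined. By~\cite[Lemma 1.12]{ELW}, for every $\eta>0$ there is $C$ such that $C_n^{(1-\eta)rn}\subseteq T_1(n,r)\subseteq C_n^{(1+\eta)rn}$ with high probability whenever $C\log n/n\leq r\leq1/2$. Taking $\eta$ much smaller than $\eps$ gives the following consequence of Theorem~\ref{thm:main}.

\begin{corollary}
For all $t\geq2$ and $\eps>0$, there is $C$ such that, if $C\log n/n\leq r\leq1/2$, then with high probability every $(\alpha_t+\eps)$-subgraph of $T_1(n,r)$ contains the $(t-1)$st power of a Hamilton cycle.
\end{corollary}

\subsection{Some open problems}

We do not determine the exact minimum degree in Theorem~\ref{thm:main}. For $t=2$, that problem is the subject of the conjecture in~\cite{ELW}. For factors, Theorem~\ref{thm:frac} suggests a candidate.

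\begin{question}
If $t$ divides $n$, does the hypothesis of Theorem~\ref{thm:frac} force a $K_t$-factor?
\end{question}

One may also hope for an analogue of the bandwidth theorem of B\"ottcher, Schacht, and Taraz~\cite{BST}.

\begin{question}
Does every $(\alpha_t+\eps)$-subgraph of $C_n^k$ contain every $t$-colorable $n$-vertex graph of bounded degree and bandwidth $o(k)$?
\end{question}

\section{Proof overview}

Here we state five lemmas and deduce Theorem~\ref{thm:main} from them.

\subsection{Notation}

Fix $t\geq2$. All constants may depend on $t$. Throughout, $G$ is a spanning subgraph of $C_n^k$ with vertex set $\ZZ/n\ZZ$, where $n\geq2k+1$, and distances are measured along $C_n$. A \emph{window} is an interval of $k+1$ vertices. If $n>3k$, then every clique of $G$ lies in a window.

We write $\Nb(v)$ for the set of vertices at distance at most $k$ from $v$ that are not adjacent to $v$. This set contains $v$ itself, and its size is $2k+1-d_G(v)$.

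\begin{definition}
A set $X\subseteq V(G)$ is \emph{$\eta$-sparse} if $|X\cap W|\leq\eta k$ for every window $W$. For $\beta>0$, a set $U\subseteq V(G)$ is \emph{$\beta$-rich} if there is an integer $D$ such that
\[|U\cap\Nb(v)|\leq D\qquad\text{and}\qquad|U\cap W|\geq(t-1)D+\beta k\]
for every $v\in V(G)$ and every window $W$.
\end{definition}

We use two consequences repeatedly. First, for $\eta<\beta$, removing an $\eta$-sparse set from a $\beta$-rich set leaves a $(\beta-\eta)$-rich set. Second, if $U$ is rich, then any $t-1$ or fewer vertices of a window $W$ have a common neighbor in $U\cap W$.

A \emph{tight walk} is a sequence of at least $t$ vertices in which any $t$ consecutive terms form a $t$-clique. It is a \emph{tight path} if no vertex repeats. Its \emph{ends} are the tuples of its first $t-1$ and last $t-1$ terms. \emph{Tight cycles} are defined likewise for cyclic sequences of distinct vertices. Our goal is a spanning tight cycle.

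\subsection{Proof sketch}

For dense graphs, Lang and Sanhueza-Matamala~\cite{LS} showed that powers of Hamilton cycles follow from robust forms of three properties: a perfect fractional $K_t$-tiling, connectivity of the $t$-cliques, and a copy of $K_{t+1}$. The new work in this paper is to prove the first two properties in our setting. To pass from them to a spanning cycle when $n/k$ is unbounded, we use the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. We arrange it as in~\cite{LMSS}, with a random reservoir, a private absorber for each reservoir vertex, and errors that are small in every window.

We first reduce to the case in which $n/k$ is large.

\begin{lemma}[Unwinding]\label{lem:unwind}
Let $\beta>0$, let $A$ be a positive integer, and let $k$ be sufficiently large. Suppose that $n\leq Ak$ and that $V(G)$ is $2\beta$-rich. Then there are $k'\in[k/(2A),k/A]$ and a spanning subgraph $G'$ of $G$ such that, in a suitable cyclic order, $G'\subseteq C_n^{k'}$ and $V(G')$ is $\beta$-rich with respect to $G'$ and $k'$.
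\end{lemma}

In the next four lemmas, \emph{both $k$ and $n/k$ are assumed to be sufficiently large in terms of the other parameters}. The reservoir is one class of a random partition.

\begin{lemma}[Partitioning]\label{lem:partition}
For every $\beta>0$ and positive integer $M$, each $\beta$-rich set can be partitioned into $M$ sets that are $\frac\beta{2M}$-rich and $\frac2M$-sparse.
\end{lemma}

\begin{definition}
An \emph{absorber} for a vertex $v$ is a family of disjoint tight paths $P_i$, each avoiding $v$ and having at most $2t-1$ vertices, with the following property. There are disjoint tight paths $P_i'$ such that $P_i'$ has the same ends as $P_i$ and $\bigcup_iV(P_i')=\{v\}\cup\bigcup_iV(P_i)$.
\end{definition}

\begin{lemma}[Absorber construction]\label{lem:absorber}
For every $\beta>0$, there is $C$ such that the following holds. If $U$ is $\beta$-rich and $v\notin U$, then $v$ has an absorber with at most $C$ vertices, all in $U$ and within distance $12k$ of $v$.
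\end{lemma}

The next lemma joins a sparse family of paths into a cycle. We apply it once to the absorbers and once at the end of the proof.

\begin{lemma}[Linking]\label{lem:link}
For every $\beta>0$, there is $C$ such that the following holds for $0<\eta\leq1/C$. Let $U$ be $\beta$-rich, and let $\mathcal P$ be a family of disjoint tight paths avoiding $U$. Suppose that the first vertices of these paths form an $\eta$-sparse set, and that each path has its last vertex within distance $2k$ of its first. Then there is a tight cycle that contains every path of $\mathcal P$ as a segment, and whose remaining vertices form a $C\eta$-sparse subset of $U$.
\end{lemma}

Most vertices are covered by the last lemma, which rests on Theorem~\ref{thm:frac}. Let $K_t(L)$ be the complete $t$-partite graph with parts of size $L$.

\begin{lemma}[Almost cover]\label{lem:cover}
Let $\beta,\eta>0$, and let $L$ be a positive integer. Every $\beta$-rich set $U$ contains disjoint copies of $K_t(L)$ that cover all of $U$ except for an $\eta$-sparse set.
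\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an $(\alpha_t+\eps)$-subgraph of $C_n^k$. If $n\leq2k$, replace $k$ by $\lfloor(n-1)/2\rfloor$ and discard any longer edges. In either case, we now have $n\geq2k+1$ and $|\Nb(v)|\leq(\frac1{t-1}-\eps)k$ for all $v$, since $k$ is large. Hence $V(G)$ is $\eps$-rich. Put $\beta=\eps/2$. By Lemma~\ref{lem:unwind}, we may assume that $V(G)$ is $\beta$-rich and that both $k$ and $n/k$ are large in terms of $\beta$.

Let $C$ be large enough for Lemmas~\ref{lem:absorber} and~\ref{lem:link} with parameter $\beta/2$. Choose $M$ so large that $\eta_0:=50C/M$ satisfies
\[\eta_0\leq1/C\qquad\text{and}\qquad2/M+(1+C)\eta_0\leq\beta/2.\]
Let $C'$ be given by Lemma~\ref{lem:link} with parameter $\beta/(4M)$. Choose $\eta>0$ with $3\eta\leq1/C'$ and $2t\eta\leq\beta/(4M)$, and let $L=\lceil3/\eta\rceil$.

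Lemma~\ref{lem:partition} gives a set $S$ that is $\frac\beta{2M}$-rich and $\frac2M$-sparse. Apply Lemma~\ref{lem:absorber} to the vertices of $S$ in turn, to obtain pairwise disjoint absorbers outside $S$. The vertices within distance $12k$ of a given window are covered by $25$ windows, so the union of the absorbers is always $\eta_0$-sparse. The set of available vertices therefore stays $\frac\beta2$-rich, as the lemma requires.

A tight path with at most $2t-1$ vertices ends within distance $2k$ of its first vertex. Thus Lemma~\ref{lem:link} gives a tight cycle outside $S$ that contains all absorber paths as segments and has a $(1+C)\eta_0$-sparse vertex set. Open this cycle just before one of the absorber paths. The result is a tight path $P_0$ whose first and last vertices are adjacent.

The set $U=V(G)\setminus(S\cup V(P_0))$ is $\frac\beta2$-rich. By Lemma~\ref{lem:cover}, it splits into copies of $K_t(L)$ and an $\eta$-sparse set $Y$. Each copy has a spanning tight path, which lies within distance $2k$ of its first vertex. Hence at most $(5k+1)/(tL)\leq\eta k$ of these paths start in any window. Next, extend each $y\in Y$ in turn to a $t$-clique, using $t-1$ unused vertices of $S\cap[y,y+k]$, and regard this clique as a tight path starting at $y$. The used part of $S$ is always $2t\eta$-sparse, so the unused part stays $\frac\beta{4M}$-rich and these choices are possible.

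Together with $P_0$, these paths cover $V(G)\setminus S$, and their first vertices form a $3\eta$-sparse set. Lemma~\ref{lem:link} joins them into a tight cycle through the unused part of $S$. Every vertex missed by this cycle lies in $S$, and the paths $P_i$ of its absorber are segments of the cycle. Replacing them by the paths $P_i'$, for every missed vertex, gives a spanning tight cycle.
\end{proof}

Lemmas~\ref{lem:unwind} and~\ref{lem:partition} are proved in Section~\ref{sec:general}, Lemma~\ref{lem:link} in Section~\ref{sec:connect}, and Lemma~\ref{lem:absorber} in Section~\ref{sec:absorber}. Section~\ref{sec:frac} proves Theorem~\ref{thm:frac} and can be read on its own. Section~\ref{sec:cover} proves Lemma~\ref{lem:cover}.

\section{General lemmas}\label{sec:general}

We use Chernoff's bound and the Lov\'asz local lemma in their standard forms; see~\cite{AS}.

\begin{proof}[Proof of Lemma~\ref{lem:unwind}]
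Let $D$ witness that $V(G)$ is $2\beta$-rich. Lift each vertex of $\ZZ/n\ZZ$ to one of its $A$ preimages in $\ZZ/An\ZZ$, independently and uniformly. Since $n\leq Ak$, Chernoff's bound and a union bound give an outcome with the following properties.
\begin{itemize}
\item Every interval of $k+1$ points of $\ZZ/An\ZZ$ contains at least $k/A-k^{2/3}$ lifts.
\item For every $v$, at most $D/A+k^{2/3}$ vertices of $\Nb(v)$ are lifted to within distance $k$ of the lift of $v$.
\end{itemize}
Order the vertices cyclically by their lifts, and put $k'=\lfloor k/A-k^{2/3}\rfloor-1$. Let $G'$ consist of the edges of $G$ that have length at most $k'$ in this order. Vertices at distance at most $k'$ in the new order have lifts at distance at most $k$. Therefore $|\Nb_{G'}(v)|\leq D/A+k^{2/3}$ for all $v$. For large $k$, we have
\[(t-1)(D/A+k^{2/3})+\beta k'\leq(k+1-\beta k)/A+tk^{2/3}\leq k'+1.\qedhere\]
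\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Color the vertices of the given set $U$ independently and uniformly with $M$ colors. Call $v\in V(G)$ bad if, in $U\cap\Nb(v)$ or in $U\cap[v,v+k]$, the number of vertices of some color differs from its mean by more than $k^{2/3}$. This event has probability $\exp(-\Omega(k^{1/3}))$, and it is mutually independent of all but at most $4k$ other such events. By the local lemma, some coloring has no bad vertex. Its color classes have the required properties for large $k$.
\end{proof}

We will apply the regularity method only to graphs with $O(k)$ vertices, in the following form.

\begin{lemma}[Regularity]\label{lem:reg}
For all $\gamma>0$ and positive integers $\Delta$ and $r$, there is $M$ such that the following holds for every $f$ and all sufficiently large $N$. Let $H$ be an $N$-vertex graph, and let $\mathcal Q$ be a partition of $V(H)$ into at most $r$ parts. Then there are a subgraph $H'$ of $H$, a graph $R$ with at most $M$ vertices, and a homomorphism $\pi\colon H'\to R$ with the following properties, where $V_i=\pi^{-1}(i)$.
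\begin{enumerate}[(i)]
\item $H'$ omits at most $\gamma N$ vertices. Each vertex of $H'$ lies in at most $\gamma N$ edges of $H[V(H')]$ that are not in $H'$.
\item Each $V_i$ is contained in a part of $\mathcal Q$.
\item Let $F$ be a graph with at most $f$ vertices and maximum degree at most $\Delta$, and let $\varphi\colon F\to R$ be a homomorphism. Given sets $X_i\subseteq V_i$ with $|X_i|\geq\gamma|V_i|$, there is an embedding of $F$ into $H'$ that sends each vertex $x$ into $X_{\varphi(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the degree form of Szemer\'edi's regularity lemma~\cite[Theorem 1.10]{KS} with density parameter $\gamma/2$ and a regularity parameter that is small in terms of $\gamma$, $\Delta$, and $r$. Split each cluster according to $\mathcal Q$. Discard the exceptional set and every piece that has less than a $\gamma/(2r)$ proportion of its cluster. The remaining pieces are the sets $V_i$. Join two of them in $R$ if their clusters form a dense regular pair, and let $H'$ consist of the corresponding edges of the cleaned graph. This gives (i) and (ii).

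In (iii), each $X_i$ has at least a $\gamma^2/(2r)$ proportion of its original cluster. After shrinking these sets to a common size, the edges of $R$ still correspond to dense regular pairs. The embedding lemma~\cite[Theorem 2.1]{KS} now gives (iii).
\end{proof}

\section{Connecting paths}\label{sec:connect}

\subsection{Tight components}

Call two $t$-cliques of a graph related if they share $t-1$ vertices. The classes of the equivalence relation that this generates are the \emph{tight components}. We show that there is only one, by induction on $t$. For this we need a class of graphs that is closed under passing to neighborhoods.

\begin{definition}
An \emph{$(h,D)$-strip} is a graph $H$ on a finite set of integers $v_1<\dots<v_N$ such that
\begin{enumerate}[(S1)]
\item adjacent vertices differ by at most $k$;
\item for each vertex $v$, the set $\Nb_H(v)$ of vertices that differ from $v$ by at most $k$ and are not adjacent to $v$, including $v$ itself, has size at most $D$;
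\item $|v_i-v_j|\leq k$ whenever $|i-j|\leq h$.
\end{enumerate}
A \emph{run} is a set of the form $\{v_i,v_{i+1},\dots,v_j\}$.
\end{definition}

\begin{lemma}\label{lem:miss}
Let $H$ be an $(h,D)$-strip with $h\geq(t-1)D$, and let $I$ be a run.
\begin{enumerate}[(a)]
\item If $|I|\geq h+1$, then every clique in $I$ with fewer than $t$ vertices extends to a $t$-clique in $I$.
\item If $|I|=h+1$, then the cliques of any one tight component cover all but fewer than $D$ vertices of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the smallest run containing the clique. If it has at most $h$ vertices, enlarge it inside $I$ to $h+1$ vertices. By (S1) and (S3), we obtain a run of more than $(t-1)D$ vertices, any two of which differ by at most $k$. By (S2), we can extend the clique greedily in this run.

For (b), fix a tight component $\mathcal C$. Choose $K\in\mathcal C$ so that the smallest run $I'$ containing $K\cup I$ is as short as possible. If $I'\neq I$, then an endpoint $p$ of $I'$ lies in $K\setminus I$. By (a), the clique $K\setminus\{p\}$ extends to a $t$-clique in $I'\setminus\{p\}$. This clique is in $\mathcal C$, contrary to the choice of $K$. So $K\subseteq I$.

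Extend $K$ to a maximal clique $Q$ of $H[I]$, and let $r=|Q|\geq t$. All $t$-subsets of $Q$ belong to $\mathcal C$. By maximality, every vertex of $I$ lies in $\Nb_H(q)$ for some $q\in Q$. A vertex of $I$ that is not covered by $\mathcal C$ has at most $t-2$ neighbors in $Q$, so it lies in $\Nb_H(q)$ for at least $r-t+2$ vertices $q\in Q$. If there are $m$ such vertices, then
\[rD\geq|I|+(r-t+1)m>(t-1)D+(r-t+1)m.\]
Hence $m<D$.
\end{proof}

\begin{lemma}\label{lem:one-component}
An $(h,D)$-strip with $h\geq(t-1)D$ and at least $2h+D$ vertices has all its $t$-cliques in one tight component.
\end{lemma}

\begin{proof}
We use induction on $t$, starting from the trivial case $t=1$. Let $t\geq2$, and call the strip $H$. A vertex is \emph{central} if it has at least $h$ vertices on each side. The central vertices form a run of size at least $D$, and $D\leq h$. By Lemma~\ref{lem:miss}(b), every tight component covers a central vertex.

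Let $x$ be central. Any vertex between two neighbors of $x$ is a neighbor of $x$ or lies in $\Nb_H(x)$. Hence the neighborhood of $x$ induces an $(h-D,D)$-strip. It has at least $2h+1-D>2(h-D)+D$ vertices, and $h-D\geq(t-2)D$. By induction, all $t$-cliques through $x$ lie in a single tight component $\mathcal C_x$.

It remains to show that $\mathcal C_x=\mathcal C_{x'}$ for consecutive central vertices $x=v_i$ and $x'=v_{i+1}$. If they are adjacent, this follows from Lemma~\ref{lem:miss}(a). Otherwise, both lie in $\Nb_H(x)\cap\Nb_H(x')$, so $|\Nb_H(x)\cup\Nb_H(x')|\leq2D-2$. The runs
\[\{v_{i+1-h},\dots,v_{i+1}\}\qquad\text{and}\qquad\{v_i,\dots,v_{i+h}\}\]
together have $2h$ vertices, each within distance $k$ of both $x$ and $x'$. One of the two runs therefore contains at least $h-D+1>(t-2)D$ common neighbors of $x$ and $x'$. Among these we can greedily find a $(t-1)$-clique $Q$. The cliques $Q\cup\{x\}$ and $Q\cup\{x'\}$ are related, as required.
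\end{proof}

We also need to control the order of the vertices in a clique. A \emph{move} changes one coordinate of an ordered $t$-clique so as to produce another ordered $t$-clique. The first paragraph of the next proof adapts the shortest-clique argument of~\cite[Theorem 1.5]{LMSS}.

\begin{lemma}\label{lem:moves}
Let $H$ be an $(h,D)$-strip with $h>(t-1)D$ and at least $3h+1$ vertices. Then $H$ contains a $(t+1)$-clique, and any ordered $t$-clique of $H$ can be transformed into any other by moves.
\end{lemma}

\begin{proof}
Among the $t$-cliques in $\{v_{h+1},\dots,v_{2h+1}\}$, choose one, say $K$, whose first and last vertices $v_i$ and $v_j$ minimize $s=j-i$. Give weight $1$ to $v_i$ and $v_j$ and weight $2$ to the other vertices of $K$. The \emph{score} of a vertex $v$ is the total weight of those $q\in K$ with $v\in\Nb_H(q)$. The scores sum to at most $2(t-1)D<2h$. Suppose that $K$ has no common neighbor. Then each of the $2h+1-s$ vertices $v_{j-h},\dots,v_{i+h}$ has score at least $1$. The $s-1$ vertices strictly between $v_i$ and $v_j$ have score at least $2$, since one of score $1$ could replace $v_i$ or $v_j$ and decrease $s$. So the scores sum to at least $2h$, a contradiction. Thus $K$ lies in a $(t+1)$-clique $K^+$.

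By Lemma~\ref{lem:one-component}, every ordered $t$-clique can be moved into $K^+$. Inside $K^+$, one move brings in the unused vertex, and three moves exchange any two coordinates. Hence all ordered $t$-cliques in $K^+$ can be transformed into one another. Since moves are reversible, the lemma follows.
\end{proof}

\subsection{From moves to paths}

In the rest of this section and in Section~\ref{sec:absorber}, both $k$ and $n/k$ are large in terms of the other parameters. The following lemma supplies connecting paths as well as absorbers.

\begin{lemma}[Local model]\label{lem:model}
For every $\beta>0$, there is $M$ such that the following holds for every fixed $f$. Let $U$ be $\beta$-rich, let $X$ be a set of at most $2t$ vertices outside $U$, and let $J$ be an interval of $24k+1$ vertices. Then there are a subgraph $H'$ of $G[U\cap J]$, a graph $R$ with at most $M$ vertices, and a homomorphism $\pi\colon H'\to R$ such that
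\begin{enumerate}[(a)]
\item $H'$ satisfies the conclusion of Lemma~\ref{lem:moves};
\item if $W\subseteq J$ is a window and $Y\subseteq W\cap(X\cup V(H'))$ has at most $t-1$ vertices, then some vertex of $V(H')\cap W$ is adjacent in $G$ to all of $Y\cap X$ and in $H'$ to all of $Y\setminus X$;
\item vertices with the same image under $\pi$ have the same neighbors in $X$;
\item if $F$ has at most $f$ vertices and maximum degree at most $4t$, then every homomorphism $F\to R$ has the form $\pi\circ\psi$ for an embedding $\psi\colon F\to H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G[U\cap J]$ has between $\beta k$ and $25k$ vertices. Apply Lemma~\ref{lem:reg} to it with $\gamma=\beta/(50t)$, with $\Delta=4t$, and with the partition given by neighborhoods in $X$. This gives (c) and (d).

Let $D$ witness that $U$ is $\beta$-rich, and put $D'=D+\lfloor\beta k/(2t)\rfloor$. Identify $J$ with an interval of integers. Then $|\Nb_{H'}(v)|\leq D'$ for every $v\in V(H')$, and every window in $J$ contains at least
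\[(t-1)D+\beta k-\beta k/(2t)\geq(t-1)D'+\beta k/2\]
vertices of $H'$. This proves (b). It also shows that $H'$ is an $(h,D')$-strip for $h=(t-1)D'+1$. Since $J$ contains three disjoint windows, $H'$ has at least $3h+1$ vertices, and (a) follows.
\end{proof}

\begin{lemma}[Connection]\label{lem:connect}
For every $\beta>0$, there is $C_0$ such that the following holds. Let $U$ be $\beta$-rich. Let $\mathbf a$ and $\mathbf b$ be disjoint ordered $(t-1)$-cliques outside $U$, both within distance $10k$ of a vertex $z$. Then there is a tight path $\mathbf a\,Q\,\mathbf b$, where $Q$ consists of between $t$ and $C_0$ vertices of $U$, all within distance $12k$ of $z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:model} with $J=[z-12k,z+12k]$, with $X$ the vertex set of $\mathbf a$ and $\mathbf b$, and with $f=M^t+t$. Take a window containing $\mathbf a$. Using (b) $t$ times in this window, we find an ordered $t$-clique $\mathbf u$ of $H'$ such that $\mathbf a\,\mathbf u$ is a tight path in $G$. In the same way, we find an ordered $t$-clique $\mathbf w$ of $H'$ such that $\mathbf w\,\mathbf b$ is a tight path in $G$.

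If two ordered $t$-cliques differ by a move, then their concatenation is a tight walk. So (a) gives a tight walk in $H'$ that starts with $\mathbf u$ and finishes with $\mathbf w$. Its image is a tight walk in $R$ from $\pi(\mathbf u)$ to $\pi(\mathbf w)$. A shortest such walk in $R$ repeats no $t$-tuple of consecutive terms, so it has at most $M^t+t$ terms. By (d), this shortest walk is the image of a tight path $Q$ in $H'$. By (c), the sequence $\mathbf a\,Q\,\mathbf b$ is a tight path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
We may assume that $\beta\leq1$. Let $C_0$ be given by Lemma~\ref{lem:connect} with parameter $\beta/2$, and put $C=60C_0/\beta$. Split $C_n$ into intervals with between $k+1$ and $2k+1$ vertices. In each interval choose a $t$-clique inside $U$, and add it to $\mathcal P$ as a tight path. Now at most $\eta k+2$ paths start in any window.

Order the paths cyclically by their first vertices. Consecutive first vertices are at distance at most $5k$. Hence the last end of a path and the first end of the next both lie within distance $10k$ of the first vertex $z$ of the former path. Connect these pairs of ends one after another by Lemma~\ref{lem:connect}, always using unused vertices of $U$.

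At any time, a window contains at most $25C_0(\eta k+2)+2t\leq30C_0\eta k$ used vertices of $U$. As $30C_0\eta\leq\beta/2$, the unused part of $U$ stays $\frac\beta2$-rich, so all connections can be made. The result is the required tight cycle.
\end{proof}

\section{Construction of the absorber}\label{sec:absorber}

A vertex in a blow-up of $K_{t+1}$ can be inserted into a suitable tight path. We have only shown that there is a $(t+1)$-clique near the given vertex $v$, so we reach that clique through a chain of exchanges. The vertex $v$ replaces a vertex $u_1$ on one path, $u_1$ replaces $u_2$ on a second path, and so on, until the last displaced vertex is inserted. Chains of this kind are familiar from the work of Lo and Markstr\"om~\cite{LM} on factors.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Apply Lemma~\ref{lem:model} with $X=\{v\}$, with $J=[v-12k,v+12k]$, and with $f=2t(M+1)$. By (b), there is an ordered $t$-clique of $H'$ whose last $t-1$ vertices are adjacent to $v$. By (a), a sequence of moves takes it into a $(t+1)$-clique. Follow the image under $\pi$ of the first coordinate during these moves. We obtain vertices $c_1,\dots,c_r$ and cliques $Q_1,\dots,Q_{r+1}$ of $R$ such that
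\begin{itemize}
\item $|Q_1|=\dots=|Q_r|=t-1$ and $|Q_{r+1}|=t$;
\item $c_i$ is adjacent to every vertex of $Q_i\cup Q_{i+1}$;
\item every vertex of $\pi^{-1}(Q_1)$ is adjacent to $v$ in $G$.
\end{itemize}
The last property uses (c). If $c_i=c_j$ for some $i<j$, then deleting $c_{i+1},\dots,c_j$ and $Q_{i+1},\dots,Q_j$ preserves all three properties. So we may assume that $r\leq M$.

Take new vertices $u_1,\dots,u_r$ and disjoint sequences $B_1,\dots,B_{r+1}$ of $2t-2$ further new vertices each. Write $B[u]$ for the sequence $B$ with $u$ inserted in the middle. Let $F$ be the graph with just the edges needed to make $B_{r+1}$ and all of $B_i[u_i]$ and $B_{i+1}[u_i]$, for $1\leq i\leq r$, into tight paths. Then $F$ has at most $f$ vertices and maximum degree at most $4t$.

Map $u_i$ to $c_i$, and let the terms of $B_i$ run cyclically through $Q_i$ in a fixed order. This is a homomorphism $F\to R$, so by (d) we may regard $F$ as a subgraph of $H'$. Since $v$ is adjacent to all of $B_1$, the sequence $B_1[v]$ is also a tight path. The family
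\[B_1[u_1],\ B_2[u_2],\ \dots,\ B_r[u_r],\ B_{r+1}\]
is therefore an absorber for $v$, as witnessed by
\[B_1[v],\ B_2[u_1],\ \dots,\ B_r[u_{r-1}],\ B_{r+1}[u_r].\qedhere\]
\end{proof}

\section{Fractional tilings}\label{sec:frac}

By linear programming duality, it suffices to show that every vertex weighting with positive sum gives positive weight to some $t$-clique. In a complete host graph, one clique chosen greedily by weight does the job; see Keevash and Mycroft~\cite{KM}. Here the weights can vary along the cycle, and we compare the total weight with that of a whole family of cliques.

We build this family by two different greedy rules. The positive vertices are grouped into cliques from left to right, ignoring their weights. Each group is then completed in order of weight, ignoring positions within its window. A group that competes with many earlier groups must have many non-neighbors to its left, and hence few to its right. This observation also drives the greedy algorithm for paths in~\cite{EGMPS}. The completed cliques may overlap, but we show that they use every lower level set of the weighting at most as often as disjoint cliques could.

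\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Let $D=\lfloor k/(t-1)\rfloor$. The degree condition says that $|\Nb(v)|\leq D$ for every vertex $v$ of the given graph $G$. Suppose that $G$ has no perfect fractional $K_t$-tiling. By Farkas' lemma, there is $y\colon V(G)\to\RR$ such that
\begin{equation}\label{eq:farkas}
y(V(G))>0\qquad\text{and}\qquad y(K)\leq0\text{ for every $t$-clique $K$},
\end{equation}
where $y(X)=\sum_{v\in X}y(v)$.

Unroll $G$ to a graph on $\ZZ$, in which two integers are adjacent if they differ by at most $k$ and their residues are adjacent in $G$. Extend $y$ periodically. Since $n\geq2k+1$, we still have $|\Nb(v)|\leq D$ for every $v$. Every $t$-clique still has weight at most $0$. We work in this graph from now on. Fix a large integer $m$, and let $P=\{v\in[1,mn]:y(v)>0\}$.

\medskip\noindent\emph{Step 1: grouping the positive vertices.}
We partition $P$ into cliques $A_1,\dots,A_q$. To form $A_i$, scan the vertices of $P\setminus(A_1\cup\dots\cup A_{i-1})$ from left to right, and accept a vertex if it is adjacent to all vertices accepted into $A_i$ so far. Let $p_i=\min A_i$ and $W_i=[p_i,p_i+k]$. Then $p_1<\dots<p_q$ and $A_i\subseteq W_i$. By~\eqref{eq:farkas}, we have $|A_i|<t$. Put
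\[a_i=|\{j<i:W_j\cap W_i\neq\emptyset\}|.\]
For each $j$ counted here, the scan for $A_j$ rejected $p_i$. So $A_j$ contains a non-neighbor $u$ of $p_i$ with $p_i-k\leq p_j\leq u<p_i$. These non-neighbors are distinct for distinct $j$, and they lie in $\Nb(p_i)\setminus W_i$. As $p_i\in\Nb(p_i)$, we obtain
\begin{equation}\label{eq:saving}
1\leq|\Nb(p_i)\cap W_i|\leq D-a_i.
\end{equation}

\medskip\noindent\emph{Step 2: completing the groups.}
Extend each $A_i$ to a $t$-clique $K_i\subseteq W_i$ by repeatedly adding a common neighbor in $W_i$ of maximum weight. This is possible because $|W_i|>(t-1)D$. We do this separately for each $i$, so the cliques $K_i$ need not be disjoint.

For $s\geq0$, let $Y_s=\{v\in[1,mn+k]:y(v)<-s\}$. Fix $s$, and write $\ell_i=|K_i\cap Y_s|$. Suppose that $\ell_i\geq1$. When the first vertex of $Y_s$ was added to $K_i$, all common neighbors in $W_i$ of the current clique belonged to $Y_s$. Hence all later vertices also lie in $Y_s$, and the current clique had exactly $t-\ell_i$ vertices, including $p_i$. The sets $\Nb(x)$ of these $t-\ell_i$ vertices $x$ cover $W_i\setminus Y_s$. By~\eqref{eq:saving},
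\[k+1-|Y_s\cap W_i|\leq(t-\ell_i)D-a_i.\]
Since $k\geq(t-1)D$, it follows that
\begin{equation}\label{eq:many}
|Y_s\cap W_i|\geq(\ell_i-1)D+a_i+1\qquad\text{whenever }\ell_i\geq1.
\end{equation}

\medskip\noindent\emph{Step 3: counting the negative vertices.}
We claim that
\begin{equation}\label{eq:level}
\sum_{i=1}^q|K_i\cap Y_s|\leq|Y_s|.
\end{equation}
List the elements of $Y_s$ from left to right, and color each by its position in the list modulo $D$. Go through the indices $i$ with $\ell_i\geq1$ in increasing order. By~\eqref{eq:many}, the set $Y_s\cap W_i$ has at least $a_i+1$ elements. By~\eqref{eq:saving}, its first $a_i+1$ elements have distinct colors. Among these colors, choose one, say $c_i$, that was not chosen for any $j<i$ with $W_j\cap W_i\neq\emptyset$. There are only $a_i$ such indices $j$, so this is possible.

Let $Z_i$ be the set of elements of $Y_s\cap W_i$ with color $c_i$. This color occurs among the first $a_i+1$ elements and recurs at every $D$th element. Thus~\eqref{eq:many} gives $|Z_i|\geq\ell_i$. Any two of the sets $Z_i$ have different colors or lie in disjoint windows, so they are disjoint subsets of $Y_s$. This proves~\eqref{eq:level}.

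\medskip
To finish, write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$. Integrating~\eqref{eq:level} over $s\geq0$ gives $\sum_iy^-(K_i)\leq y^-([1,mn+k])$. Since the cliques $K_i$ cover $P$, we also have $\sum_iy^+(K_i)\geq y^+([1,mn])$. Therefore
\[0\geq\sum_{i=1}^qy(K_i)\geq m\cdot y(V(G))-k\max_v|y(v)|.\]
For large $m$, this contradicts~\eqref{eq:farkas}.
\end{proof}

\section{Covering almost all vertices}\label{sec:cover}

The regularity lemma turns a fractional tiling into an almost perfect integral one, provided that the graph has $O(k)$ vertices. We therefore cut the cycle into arcs. Since we lose the vertices near each cut, we first split the vertex set into many layers and cut different layers in different places.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $M=\lceil4/\eta\rceil$ and $\beta'=\beta/(2M)$. Choose $\gamma>0$ with
\[120\gamma M^2\leq\eta/2\qquad\text{and}\qquad20t\gamma M\leq\beta'/2.\]
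By Lemma~\ref{lem:partition}, we can partition $U$ into layers $U_1,\dots,U_M$ that are $\beta'$-rich and $\frac2M$-sparse. Since $n/k$ is large, we can place cuts around $C_n$ so that consecutive cuts are between $10k$ and $20k$ apart and the number of cuts is a multiple of $M$, and at least $2M$. Assign the cuts to the layers cyclically. The cuts assigned to $U_i$ divide $C_n$ into arcs with between $10kM$ and $20kM$ vertices.

Fix a layer $U_i$ and one of its arcs $J$. Let $D$ witness that $U_i$ is $\beta'$-rich, and put $h=\lfloor(t-1)D+\beta'k\rfloor-1$. Every window contains at least $h+1$ vertices of $U_i$. Hence any $h+1$ consecutive vertices of $U_i$ lie in a window, and $N:=|U_i\cap J|$ satisfies $2h+2\leq N\leq20kM$.

Close up the linear order on $U_i\cap J$ to a cyclic order, and define a graph $H\subseteq C_N^h$ on this set as follows. Two vertices at cyclic distance at most $h$ are joined if they are adjacent in $G$, or if the short way between them passes from the last vertex to the first. Call edges of the second kind \emph{artificial}. With respect to $C_N^h$, every vertex has $|\Nb_H(v)|\leq D$.

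Apply Lemma~\ref{lem:reg} to $H$ with $\gamma$, with $\Delta=f=tL$, and with the trivial partition. We obtain $H'$, $R$, and sets $V_j$ for $j\in V(R)$. Let $N'=|V(H')|$ and $h'=h-(N-N')$, so that $N'\geq2h'+1$. Vertices at distance at most $h'$ in the induced cyclic order on $V(H')$ were at distance at most $h$ before. So in $H'\cap C_{N'}^{h'}$ each set $\Nb(v)$ has size at most $D+\gamma N$. Since $t\gamma N\leq\beta'k/2$, we have $(t-1)(D+\gamma N)\leq h'$. By Theorem~\ref{thm:frac}, the graph $H'$ has a perfect fractional $K_t$-tiling.

For a $t$-clique $T$ of $R$, let $w(T)$ be the total weight of the $t$-cliques of $H'$ that map onto $T$. Then $\sum_{T\ni j}w(T)=|V_j|$ for every $j$. For each $T$ in turn, choose $\lfloor(1-\gamma)w(T)/L\rfloor$ copies of $K_t(L)$ on unused vertices, with one part in each $V_j$ for $j\in T$. At least $\gamma|V_j|$ vertices of each $V_j$ remain unused throughout, so Lemma~\ref{lem:reg}(iii) provides all these copies. As $R$ has bounded order, they cover all but at most
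\[2\gamma N+tL|V(R)|^t\leq3\gamma N\leq60\gamma kM\]
vertices of $H$.

Now discard the copies that use an artificial edge. The remaining copies lie in $G$. Every vertex of a discarded copy is adjacent in $H$ to an endpoint of an artificial edge. It is therefore among the first $2h$ or last $2h$ vertices of $U_i\cap J$, and so it lies within distance $3k$ of a cut assigned to $U_i$.

Carry this out for all layers and all their arcs, and consider a window $W$. It meets at most two arcs of each layer. So, before discarding, at most $120\gamma M^2k\leq\eta k/2$ vertices of $U\cap W$ are uncovered. At most one cut is within distance $3k$ of $W$. Hence the discarded vertices in $W$ all belong to one layer, and there are at most $2k/M\leq\eta k/2$ of them. The uncovered part of $U$ is thus $\eta$-sparse.
\end{proof}

\end{document}
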